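\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\T}{\mathrm{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Extension of cohomology classes]
{A short proof of the Zhou--Zhu extension theorem for cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Zhou and Zhu on the extension of cohomology classes from subvarieties defined by multiplier ideal sheaves with arbitrary singularities, on holomorphically convex K\"ahler manifolds. The proof studies one harmonic form for one fixed singular metric. Weights are smoothed only by convolution in coordinate balls, so Demailly's regularization theorem is not needed. A Baire category argument replaces the comparison of topologies on \v{C}ech and Dolbeault cohomology.
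\end{abstract}

\maketitle

\section{Introduction and main result}

Let $L$ be a holomorphic line bundle on a complex manifold $X$, put $\K:=\mathcal{O}_X(K_X\otimes L)$, and let $\mathcal{J}'\subset\mathcal{J}$ be coherent ideal sheaves. The quotient $\mathcal{J}/\mathcal{J}'$ lives on a subvariety which need not be reduced. One asks when all cohomology classes on this subvariety extend to $X$, that is, when
\[H^q(X,\K\otimes\mathcal{J})\longrightarrow H^q(X,\K\otimes\mathcal{J}/\mathcal{J}')\]
is onto. By the long exact sequence, this happens exactly when
\[H^{q+1}(X,\K\otimes\mathcal{J}')\longrightarrow H^{q+1}(X,\K\otimes\mathcal{J})\]
is one-to-one. The question thus links extension theorems of Ohsawa--Takegoshi type \cite{OT} with injectivity theorems of Koll\'ar type \cite{Kollar}. For multiplier ideal sheaves, Zhou and Zhu \cite{ZZ} gave an answer with no restriction on the singularities.

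In this paper, we prove their theorem by a shorter argument, which has three main points. The first is to merge the two semipositive metrics in the hypothesis into one metric, whose curvature controls the gradient of the function $\psi$ below (Subsection \ref{sub:weight}). The second is that a harmonic form for this metric has to be approximated only locally, because the only global information needed is that a certain positive measure has mass zero (Subsection \ref{sub:curvature}). The third is that a limit of exact forms is exact near each fibre of the Remmert reduction, by the theorems of Grauert, Krull and Baire (Lemma \ref{l:closed}).\\

We begin with the terminology. A function is \textbf{quasi-plurisubharmonic} (quasi-psh) if it differs locally from a psh function by a smooth one. A \textbf{singular Hermitian metric} $h$ on $L$ is given in each local trivialization by $e^{-\varphi}$, with a quasi-psh weight $\varphi\in L^1_{\mathrm{loc}}$. Its curvature is $\sqrt{-1}\Theta_{L,h}=\ddb\varphi$. Its \textbf{multiplier ideal sheaf} $\I(h)$ consists of the holomorphic germs $F$ for which $|F|^2e^{-\varphi}$ is locally integrable. Weights which agree almost everywhere are identified.

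\begin{thm}[Theorem 1.1 in \cite{ZZ}]\label{t:main}
Let $(X,\omega)$ be a holomorphically convex K\"ahler manifold of dimension $n$, and let $h$ be a singular Hermitian metric on a holomorphic line bundle $L$ over $X$. Let $\psi\in L^1_{\mathrm{loc}}(X)$ be locally bounded above. Suppose that, for some continuous function $\alpha>0$ on $X$, we have as currents
\\$(i)$\quad$\sqrt{-1}\Theta_{L,h}+\ddb\psi\geq0$,
\\$(ii)$\quad$\sqrt{-1}\Theta_{L,h}+(1+\alpha)\ddb\psi\geq0$.
\\Then, for all $q\geq0$, the natural map
\begin{equation}\label{e:main}
H^q\big(X,\K\otimes\I(he^{-\psi})\big)\longrightarrow H^q\big(X,\K\otimes\I(h)\big)
\end{equation}
is injective. Equivalently, for all $q\geq0$, the natural map
\[H^q\big(X,\K\otimes\I(h)\big)\longrightarrow H^q\big(X,\K\otimes\I(h)/\I(he^{-\psi})\big)\]
is surjective.
\end{thm}

\begin{remark}
Cao, Demailly and Matsumura \cite{CDM} treated quasi-psh functions $\psi$ with neat analytic singularities and asked about arbitrary singularities. Theorem \ref{t:main} answers their question. It also contains the injectivity theorems of \cite{Enoki}, \cite{FM} and \cite{Matsumura}; see Section 2 of \cite{ZZ}. The other theorem of \cite{ZZ}, an optimal $L^2$ estimate for the extension of sections, is a separate quantitative result. We do not reprove it, nor its recent analogue for cohomology classes \cite{QZZ}.\qed
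\end{remark}

\begin{remark}
The only earlier proof of the full statement known to us is that of \cite{ZZ}. It reopens the proof of Demailly's regularization theorem \cite{Demailly94} in order to smooth two weights at once outside analytic sets. It then finds twist factors from a system of ODEs, solves $\db$-equations with error terms on the complements of those sets, and extends the solutions across them. Finally it compares topologies on \v{C}ech and Dolbeault cohomology, both for $\I(h)$ and for the quotient sheaf. None of these steps occurs below. Besides basic functional analysis and commutative algebra, we use only the textbook facts in Lemmas \ref{l:dolbeault}--\ref{l:BKN}.\qed
\end{remark}

\begin{remark}
Several ideas come from earlier work. Proving injectivity with harmonic forms is Enoki's method \cite{Enoki}, and \eqref{e:vanishing} below is modelled on Takegoshi's results for smooth metrics \cite{Takegoshi}. The reduction to a neighborhood of a fibre is taken from \cite{CDM}. The logarithm of a sum of two metrics is used in \cite{OpenAI}, together with Demailly's regularization, for an $H^1$-injectivity theorem on projective manifolds with metrics whose Lelong numbers vanish. Absorbing the derivative of a cut-off by a convex function of the weight is a familiar device, used for instance in \cite{OpenAI} and \cite{CP}.

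The closest technical precedent is Proposition 3.1 of Chen, Shao, Wang and Zhou \cite{CSWZ}. In their work on the growth of cohomology, they approximate harmonic forms locally and so extend Siu's $\partial\db$-inequality to arbitrary psh weights. Lemma \ref{l:approx} and the positivity of $\mu$ in Subsection \ref{sub:curvature} are versions of that argument, proved here in full. We keep the curvature term which is discarded there, and show that it tends to zero.\qed
\end{remark}

\section{Some results used in the proof}

In this section, we fix notation, recall three standard facts and prove three lemmas.

Let $(M,\omega)$ be an $n$-dimensional K\"ahler manifold with volume form $dV$, and let $H$ be a singular Hermitian metric on a line bundle $L$ over $M$. We write $L^q(M,H)$ for the space of square integrable $L$-valued $(n,q)$-forms, with inner product $(\cdot,\cdot)_H$. With $\db$ taken in the sense of distributions, put
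\begin{align*}
D^q(M,H)&:=\{v\in L^q(M,H):\ \db v\in L^{q+1}(M,H)\},\\
Z^q(M,H)&:=\{v\in L^q(M,H):\ \db v=0\}.
\end{align*}
Since weights are locally bounded above, these are Hilbert spaces for the graph norm. A form in $Z^q(M,H)$ is called \textbf{harmonic} if it is orthogonal to $\db D^{q-1}(M,H)$. No regularity of harmonic forms will be needed.

In a local trivialization, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $\omega$ alone, and the symbol $L^2$ always means the unweighted space. We write $(\cdot,\cdot)_\Phi$ and $\|\cdot\|_\Phi$ for the inner product and norm with weight $e^{-\Phi}$. If $\Phi$ is smooth, $\db^*_\Phi$ is the corresponding formal adjoint of $\db$.

For a smooth real function $\rho$, let $\T_\rho^*$ be the pointwise adjoint of $\db\rho\wedge\bullet$. For a real $(1,1)$-form $\beta$ and an $(n,q)$-form $g$, put $\beta[g]:=\langle[\beta,\Lambda]g,g\rangle$. Diagonalizing $\beta$ at a point shows that
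\begin{equation}\label{e:pointwise}
\beta[g]\geq0\ \text{ if }\beta\geq0,\qquad \omega[g]=q|g|^2,\qquad
(\sqrt{-1}\partial\rho\wedge\db\rho)[g]=|\T^*_\rho g|^2 .
\end{equation}

\begin{lem}[\cite{Nadel}; see Chapter 5 of \cite{Demailly10}]\label{l:dolbeault}
The sheaf $\I(H)$ is coherent. The sheaves of $L$-valued $(n,q)$-forms $v$ such that $|v|^2_H$ and $|\db v|^2_H$ are locally integrable form, with the operator $\db$, a fine resolution of $\K\otimes\I(H)$.
\end{lem}

\begin{lem}[Remmert, Grauert, Cartan; see \cite{GR}]\label{l:grauert}
A holomorphically convex manifold admits a proper holomorphic map onto a Stein space. If $\pi:X\to S$ is a proper holomorphic map of complex spaces and $\F$ is coherent on $X$, then $R^q\pi_*\F$ is coherent. If moreover $S$ is Stein, then, by Theorem B and the Leray spectral sequence, the natural map $H^q(X,\F)\to H^0(S,R^q\pi_*\F)$ is bijective.
\end{lem}

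\begin{lem}[Bochner--Kodaira--Nakano; see Chapters VII and VIII of \cite{Demailly-book}]\label{l:BKN}
Let $\Phi$ be a smooth real function on a coordinate open set $B\subset M$. If $G$ is an $(n,q)$-form with compact support in $B$, and $G$, $\db G$, $\db^*_\Phi G$ are in $L^2$, then
\[\int_B(\ddb\Phi)[G]\,e^{-\Phi}dV\leq\|\db G\|^2_\Phi+\|\db^*_\Phi G\|^2_\Phi .\]
\end{lem}

As usual, the case of nonsmooth $G$ follows from the smooth case by Friedrichs' lemma. We need the following localized form, a well-known consequence of Siu's formula \cite{Siu} or of the identity in \cite{OT}. It can be read off from Lemma \ref{l:BKN}.

\begin{lem}\label{l:local}
Let $B$ and $\Phi$ be as in Lemma \ref{l:BKN}. Let $g$ be a $\db$-closed $(n,q)$-form on $B$ such that $g$ and $v:=\db^*_\Phi g$ are in $L^2_{\mathrm{loc}}$. Then, for $0\leq\rho\in C^\infty_c(B)$,
\[\int_B\big(\rho\,\ddb\Phi-\ddb\rho\big)[g]\,e^{-\Phi}dV
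\leq\int_B\big(\rho|v|^2+2|\db\rho|\,|v|\,|g|\big)e^{-\Phi}dV .\]
\end{lem}

\begin{proof}
Let $G:=\xi g$, where $\xi\in C_c^\infty(B)$ equals $1$ near $\operatorname{supp}\rho$. Let $\tau:=\rho+\varepsilon$ with $\varepsilon>0$. For the weight $\Psi:=\Phi-\log\tau$ we have $\db^*_\Psi G=\db^*_\Phi G-\tau^{-1}\T^*_\rho G$ and
\[\tau\,\ddb\Psi=\tau\,\ddb\Phi-\ddb\rho+\tau^{-1}\sqrt{-1}\partial\rho\wedge\db\rho .\]
Apply Lemma \ref{l:BKN} with $\Psi$. The term $\tau^{-1}|\T^*_\rho G|^2$ appears on both sides and cancels, leaving
\begin{multline*}
\int_B\big(\tau\,\ddb\Phi-\ddb\rho\big)[G]\,e^{-\Phi}dV\\
\leq\int_B\Big(\tau|\db G|^2+\tau|\db^*_\Phi G|^2-2\operatorname{Re}\langle\db^*_\Phi G,\T^*_\rho G\rangle\Big)e^{-\Phi}dV .
\end{multline*}
Now let $\varepsilon\to0$, and use that $G=g$ near $\operatorname{supp}\rho$.
\end{proof}

The next lemma says that a harmonic form is locally a limit of almost harmonic forms for smooth weights (cf. the proof of Proposition 3.1 in \cite{CSWZ}).

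\begin{lem}\label{l:approx}
Let $g\in Z^q(M,H)$ be harmonic, $q\geq1$. Let $B\subset\subset U\subset\subset M$ be open sets, with $L$ trivial and $H=e^{-\Phi}$ on $U$. Let $\Phi_\nu$ be smooth functions on $U$ such that, almost everywhere, $\Phi\leq\Phi_\nu\leq C$ and $\Phi_\nu\to\Phi$. Then, after passing to a subsequence, there are $\db$-closed $(n,q)$-forms $g_\nu\in L^2(B)$ with
\begin{equation}\label{e:approx}
e^{-\Phi_\nu/2}g_\nu\longrightarrow e^{-\Phi/2}g
\quad\text{and}\quad
e^{-\Phi_\nu/2}\,\db^*_{\Phi_\nu}g_\nu\longrightarrow0\qquad\text{in }L^2(B).
\end{equation}
\end{lem}

\begin{proof}
We work with pairs consisting of an $(n,q-1)$-form and an $(n,q)$-form on $U$. Write $\Gamma v:=(v,\db v)$. Take a real function $\xi\in C^\infty_c(U)$ equal to $1$ on $B$, and let $G$ be the pair $(\T^*_\xi g,\,\xi g)$. Since $g$ is harmonic,
\begin{equation}\label{e:orth}
(\Gamma v,G)_\Phi=\big(\db(\xi v),g\big)_H=0\qquad\text{for all }v\in D^{q-1}(U,e^{-\Phi}).
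\end{equation}
Let $\Gamma v_\nu$ be the orthogonal projection of $G$, for the weight $\Phi_\nu$, onto the closed subspace $\Gamma D^{q-1}(U,e^{-\Phi_\nu})$. Then $\|\Gamma v_\nu\|_{\Phi_\nu}\leq\|G\|_{\Phi_\nu}\leq\|G\|_\Phi$.

Along a subsequence, $e^{-\Phi_\nu/2}\Gamma v_\nu$ therefore has a weak limit in $L^2(U)$, which we write as $e^{-\Phi/2}P$. The functions $e^{\Phi_\nu/2}$ are uniformly bounded and tend to $e^{\Phi/2}$ almost everywhere, so $\Gamma v_\nu\to P$ weakly in $L^2(U)$. Hence $P=\Gamma v$ for some $v\in D^{q-1}(U,e^{-\Phi})$. Also $e^{-\Phi_\nu/2}G\to e^{-\Phi/2}G$ strongly, by dominated convergence. Thus \eqref{e:orth} gives
\[\|\Gamma v_\nu\|^2_{\Phi_\nu}=(\Gamma v_\nu,G)_{\Phi_\nu}\longrightarrow(\Gamma v,G)_\Phi=0 .\]

Put $g_\nu:=g-\db v_\nu$. On $B$, the pair $G-\Gamma v_\nu$ equals $(-v_\nu,g_\nu)$. It is orthogonal to $\Gamma w$ for every test form $w$ on $B$, which means that $\db^*_{\Phi_\nu}g_\nu=v_\nu$ on $B$. Both limits in \eqref{e:approx} follow.
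\end{proof}

The last lemma takes the place of the Hausdorff property of cohomology used in \cite{CDM} and \cite{ZZ}. Its proof adapts the classical fact that the range of a bounded operator between Banach spaces is closed if it has finite codimension.

\begin{lem}\label{l:closed}
Let $\pi:M\to V$ be a proper holomorphic map to a complex space, and let $y\in V$, $q\geq1$ and $\F:=\K\otimes\I(H)$. Then the linear map
\[c:Z^q(M,H)\longrightarrow R:=(R^q\pi_*\F)_y,\]
which sends a form to the germ of its cohomology class, has closed kernel.
\end{lem}

\begin{proof}
Let $\mathfrak{m}$ be the maximal ideal of $\mathcal{O}_{V,y}$. By Lemma \ref{l:grauert}, $R$ is a finitely generated $\mathcal{O}_{V,y}$-module. So $R/\mathfrak{m}^kR$ has finite dimension for each $k$, and $\bigcap_k\mathfrak{m}^kR=0$ by Krull's intersection theorem. It is therefore enough to show that $N:=c^{-1}(\mathfrak{m}^kR)$ is closed in $Z:=Z^q(M,H)$ for fixed $k$. Note that $N$ has a finite-dimensional algebraic complement $W$ in $Z$.

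Choose generators $b_1,\dots,b_m$ of $\mathfrak{m}^k$. Choose a basis $(V_j)_{j\geq1}$ of open neighborhoods of $y$ such that $V_{j+1}\subset\subset V_j$ and the $b_l$ are holomorphic and bounded on $V_1$. Put $M_j:=\pi^{-1}(V_j)$, so that $M_{j+1}\subset\subset M_j$. By Lemma \ref{l:dolbeault},
\[R=\varinjlim_j\ Z^q(M_j,H)\big/\db D^{q-1}(M_j,H).\]
Hence $f\in Z$ lies in $N$ if and only if, for some $j$,
\begin{equation}\label{e:N}
f|_{M_j}=\db v+\sum_{l=1}^m(b_l\circ\pi)f_l
\quad\text{with } v\in D^{q-1}(M_j,H),\ f_l\in Z^q(M_j,H).
\end{equation}
For fixed $j$, the solutions $e=(f,v,f_1,\dots,f_m)$ of \eqref{e:N} form a closed subspace $E_j$ of a product of Hilbert spaces. The bounded operators
\[A_j:E_j\times W\longrightarrow Z,\qquad A_j(e,w):=f+w,\]
have ranges which together cover $Z$. By Baire's theorem, one of these ranges is of the second category. The corresponding $A_j$ is then surjective and open, by the open mapping theorem \cite[Theorem 2.11]{Rudin}. Since $A_j(e,w)\in N$ if and only if $w=0$, the set $Z\setminus N=A_j\big(E_j\times(W\setminus\{0\})\big)$ is open.
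\end{proof}

\section{Proof of Theorem \ref{t:main}}

The map \eqref{e:main} is clearly injective for $q=0$, so let $q\geq1$. By $(i)$, $he^{-\psi}$ is a singular Hermitian metric. Put $\F:=\K\otimes\I(he^{-\psi})$. By Lemma \ref{l:dolbeault}, a class in the kernel of \eqref{e:main} is represented by an $L$-valued $(n,q)$-form $f$ on $X$ such that
\[f=\db u,\qquad |f|_h^2e^{-\psi}\in L^1_{\mathrm{loc}},\qquad |u|^2_h\in L^1_{\mathrm{loc}} .\]
Let $\pi:X\to S$ be a proper holomorphic map onto a Stein space, and fix $y\in S$. By Lemma \ref{l:grauert}, it suffices to prove that the class of $f$ has germ zero in $(R^q\pi_*\F)_y$. We do this in five subsections.

\subsection{Construction of a complete metric near the fibre.}\quad

Embed a neighborhood of $y$ as a closed subspace of a ball $\{|z|<2\}$, with $y$ at the origin. Let $V$ be its part in $\{|z|<1\}$, and let $M:=\pi^{-1}(V)\subset\subset X$. The function $\sigma:=-\log(1-|z\circ\pi|^2)$ is a smooth exhaustion of $M$. With $\widetilde\omega:=\omega+\ddb\sigma$, it satisfies
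\[0\leq\sqrt{-1}\partial\sigma\wedge\db\sigma\leq\ddb\sigma\leq\widetilde\omega .\]
From now on, all norms, adjoints and volume forms on $M$ refer to the K\"ahler metric $\widetilde\omega$.

Take a smooth function $\theta:\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$, and put $\eta_k:=\theta(\sigma/k)\in C_c^\infty(M)$. On any compact set, $\eta_k=1$ for large $k$. Moreover
\begin{equation}\label{e:cutoff}
|\db\eta_k|\leq\frac{C}{k},\qquad \ddb\eta_k\leq\frac{C}{k}\,\widetilde\omega .
\end{equation}
The $L^2$ norm of a form of type $(n,\bullet)$ decreases when the metric increases (Lemma VIII.6.3 in \cite{Demailly-book}). Hence $f\in Z^q(M,he^{-\psi})$ and $u\in D^{q-1}(M,h)$, where we also use that $\psi$ is bounded above on $M$.

\subsection{Construction and local smoothing of the weight.}\label{sub:weight}\quad

Let $a:=\inf_M\alpha>0$. The currents in $(i)$ and $(ii)$ have measure coefficients. Adding them with the continuous factors $1-t/\alpha$ and $t/\alpha$, we get
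\begin{equation}\label{e:interval}
\sqrt{-1}\Theta_{L,h}+(1+t)\ddb\psi\geq0\quad\text{on }M,\qquad 0\leq t\leq a .
\end{equation}
Let $\kappa(s):=\log(1+e^{as})$, so that $\kappa>0$, $0<\kappa'<a$ and $\kappa''>0$. Define
\[H:=he^{-\psi-\kappa(\psi)}\quad\text{on }M .\]
Where $h=e^{-\varphi}$, the weight of $H$ is the psh function
\[\Phi=\log\big(e^{\varphi+\psi}+e^{\varphi+(1+a)\psi}\big).\]
As $\kappa(\psi)$ is bounded on $M$, the metrics $H$ and $he^{-\psi}$ have the same multiplier ideal sheaf and give equivalent norms. We can therefore decompose $f$ in $Z^q(M,H)$ as
\begin{equation}\label{e:decomposition}
f=g+f',\qquad g\text{ harmonic},\qquad f'\in\overline{\db D^{q-1}(M,H)} .
\end{equation}
Our goal is to prove that $g=0$.

Cover $M$ by coordinate balls $B$, each relatively compact in a larger ball $U\subset\subset M$. We require that, near $\overline U$, the coordinates are defined, $L$ is trivial, and $\varphi$ is the sum of a psh function and a smooth function. On $U$, let $\varphi_\nu$ and $\psi_\nu$ be the convolutions of $\varphi$ and $\psi$ with the same nonnegative radial mollifier, of radius tending to $0$. Put
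\[\Phi_\nu:=\varphi_\nu+\psi_\nu+\kappa(\psi_\nu)=\log\big(e^{\varphi_\nu+\psi_\nu}+e^{\varphi_\nu+(1+a)\psi_\nu}\big).\]
Convolution is linear, preserves plurisubharmonicity and increases psh functions. So $\varphi_\nu+(1+t)\psi_\nu$ is psh for $0\leq t\leq a$ by \eqref{e:interval}, and almost everywhere on $U$ we have
\begin{equation}\label{e:bounds}
\Phi\leq\Phi_\nu\leq C,\qquad\varphi_\nu\geq\varphi-C,\qquad\Phi_\nu\to\Phi,\qquad\psi_\nu\to\psi,
\end{equation}
with $C$ independent of $\nu$. Since $0<\kappa'<a$, we also have
\begin{align}
\ddb\Phi_\nu&=\ddb\varphi_\nu+\big(1+\kappa'(\psi_\nu)\big)\ddb\psi_\nu
+\kappa''(\psi_\nu)\sqrt{-1}\partial\psi_\nu\wedge\db\psi_\nu\nonumber\\
&\geq\kappa''(\psi_\nu)\sqrt{-1}\partial\psi_\nu\wedge\db\psi_\nu .\label{e:curvature}
\end{align}
For each $B$, we pass to a subsequence and fix forms $g_\nu$ as in Lemma \ref{l:approx}. No compatibility between different balls is required.

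\subsection{Vanishing of the curvature term.}\label{sub:curvature}\quad

For real $\rho\in C^\infty_c(M)$, define
\[\mu(\rho):=\int_M\big\langle[\ddb\rho,\Lambda]g,g\big\rangle_H\,dV .\]
Suppose that $\rho\geq0$ is supported in one ball $B$, and apply Lemma \ref{l:local} to $g_\nu$ and $\Phi_\nu$. By \eqref{e:approx}, the right hand side tends to $0$, and the integral of $(\ddb\rho)[g_\nu]e^{-\Phi_\nu}$ tends to $\mu(\rho)$. Together with \eqref{e:pointwise} and \eqref{e:curvature}, this gives
\begin{equation}\label{e:mu}
0\leq\varlimsup_{\nu\to\infty}\int_B\rho\,\kappa''(\psi_\nu)\,|\T^*_{\psi_\nu}g_\nu|^2e^{-\Phi_\nu}dV\leq\mu(\rho).
\end{equation}
As $\mu$ is linear, a partition of unity shows that $\mu(\rho)\geq0$ for every nonnegative $\rho\in C_c^\infty(M)$.

If $0\leq\rho\leq1$, then $\eta_k-\rho\geq0$ for large $k$. So \eqref{e:pointwise} and \eqref{e:cutoff} yield
\[0\leq\mu(\rho)\leq\mu(\eta_k)\leq\frac{Cq}{k}\,\|g\|^2_H\longrightarrow0 .\]
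Thus $\mu(\rho)=0$. Returning to \eqref{e:mu}, we obtain, for every ball $B$ and every compact set $K\subset B$,
\begin{equation}\label{e:vanishing}
\lim_{\nu\to\infty}\int_K\kappa''(\psi_\nu)\,|\T^*_{\psi_\nu}g_\nu|^2e^{-\Phi_\nu}dV=0 .
\end{equation}

\subsection{Truncation and integration by parts.}\quad

Fix a real function $\chi\in C^\infty_c(\mathbb{R})$. Where $\chi(\psi)\neq0$ we have $H\leq Ch$, so multiplication by $\chi(\psi)$ maps $L^p(M,h)$ to $L^p(M,H)$ in each form degree $p$. We claim that
\begin{equation}\label{e:claim}
\big(\chi(\psi)\,\db w,\,g\big)_H=0\qquad\text{for every }w\in D^{q-1}(M,h)\text{ with compact support}.
\end{equation}

The left hand side is linear in $w$, so we may assume that $K:=\operatorname{supp}w$ lies in one ball $B$. By \eqref{e:bounds}, there is a constant $C$, independent of $\nu$, such that
\begin{equation}\label{e:strip}
e^{-\Phi_\nu}\leq Ce^{-\varphi}\quad\text{and}\quad\kappa''(\psi_\nu)\geq C^{-1}
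\qquad\text{a.e. on }\{\psi_\nu\in\operatorname{supp}\chi\}.
\end{equation}
The form $\chi(\psi_\nu)w$ has compact support in $B$, and it lies in $L^2$ together with its $\db$. It is thus a limit of test forms in the graph norm, and we may integrate by parts:
\begin{equation}\label{e:parts}
\big(\chi(\psi_\nu)\db w,\,g_\nu\big)_{\Phi_\nu}
=\big(\chi(\psi_\nu)w,\,\db^*_{\Phi_\nu}g_\nu\big)_{\Phi_\nu}
-\big(\chi'(\psi_\nu)w,\,\T^*_{\psi_\nu}g_\nu\big)_{\Phi_\nu}.
\end{equation}
By \eqref{e:strip} and the Cauchy--Schwarz inequality, the right hand side is bounded in modulus by
\[C\|w\|_\varphi\bigg(\big\|\db^*_{\Phi_\nu}g_\nu\big\|_{\Phi_\nu}
+\Big(\int_K\kappa''(\psi_\nu)\,|\T^*_{\psi_\nu}g_\nu|^2e^{-\Phi_\nu}dV\Big)^{1/2}\bigg),\]
which tends to $0$ by \eqref{e:approx} and \eqref{e:vanishing}. On the left hand side, \eqref{e:bounds}, \eqref{e:strip} and dominated convergence give
\[\chi(\psi_\nu)e^{-\Phi_\nu/2}\,\db w\longrightarrow\chi(\psi)e^{-\Phi/2}\,\db w\quad\text{in }L^2(B).\]
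By \eqref{e:approx}, the left hand side of \eqref{e:parts} therefore tends to $(\chi(\psi)\db w,g)_H$. This proves \eqref{e:claim}.

\subsection{Conclusion of the proof.}\quad

Take $w=\eta_ku$ in \eqref{e:claim}. By \eqref{e:cutoff},
\[\big|\big(\eta_k\chi(\psi)f,\,g\big)_H\big|
=\big|\big(\db\eta_k\wedge\chi(\psi)u,\,g\big)_H\big|
\leq\frac{C}{k}\,\|\chi(\psi)u\|_H\,\|g\|_H .\]
Letting $k\to\infty$, we find $(\chi(\psi)f,g)_H=0$ for every real $\chi\in C_c^\infty(\mathbb{R})$. Now choose $\chi$ with $\chi(0)=1$, replace $\chi(s)$ by $\chi(s/j)$, and let $j\to\infty$. Since $\psi$ is finite almost everywhere, dominated convergence gives $(f,g)_H=0$. By \eqref{e:decomposition}, this says that $\|g\|_H^2=0$.

Hence $f|_M$ lies in the closure of $\db D^{q-1}(M,H)$. The map $c$ of Lemma \ref{l:closed} vanishes on $\db D^{q-1}(M,H)$ and has closed kernel, so $c(f)=0$ in $(R^q\pi_*\F)_y$. As $y\in S$ was arbitrary, the class of $f$ in $H^q(X,\F)$ is zero. Thus \eqref{e:main} is injective for all $q$, and the surjectivity statement follows from the long exact sequence.\qed

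\end{document}
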